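\documentclass[pre,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Existence thresholds for symbiotic ring solitons in a quasi-two-dimensional spin-orbit-coupled spin-1 condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a self-repulsive ($c_0\ge0$) ferromagnetic spin-1 Bose-Einstein condensate with Rashba or Dresselhaus spin-orbit coupling supports circularly symmetric solitons in the plane. For every total angular momentum $j\ge0$, a lowest-energy soliton exists in a nonempty window $g_j<g<\bar g_j$ of the net attraction $g=-(c_0+c_2)$, and does not exist below or above this window. In contrast with a self-attractive condensate, the binding threshold $g_j$ is strictly positive. We prove that $5/2<g_0\le6\pi$, that $\bar g_j\ge4\pi(j-1)$, and that $g_j\ln j\to\pi$ for large $j$. Hence there are infinitely many symbiotic solitons at every $g>0$, even beyond the Townes collapse threshold, but at weak attraction binding needs an angular momentum of about $e^{\pi/g}$. For $g\le5/4$ there is no localized stationary state of the $(\mp1,0,\pm1)$ type at any chemical potential. This range contains the parameters at which such solitons were reported numerically. Stripe and superlattice states without spin density are never bound. The solitons that we obtain are stable, as a set, under perturbations of the same symmetry. All results are analytic.
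\end{abstract}

\maketitle

\section{Introduction}

A bright soliton is a localized wave in which attraction balances dispersion. Such waves have been observed in atomic Bose-Einstein condensates (BECs) with a negative scattering length \cite{li}. In a mixture the attraction need not act within a species. Components that would each spread if left alone can hold one another together, and the result is known as a symbiotic soliton \cite{pg}.

In two dimensions a cubic attraction alone gives only the unstable Townes soliton \cite{weinstein}. Sakaguchi, Li and Malomed found that spin-orbit (SO) coupling stabilizes quasi-two-dimensional (quasi-2D) solitons of a self-attractive pseudo spin-1/2 BEC \cite{slm}. Numerical studies of excited vortex states \cite{deng} and of self-attractive spin-1 solitons \cite{ga,ferro} followed. Adhikari \cite{adh} then considered the symbiotic spin-1 BEC, in which the density interaction $c_0$ is repulsive and only the spin interaction $c_2$ is attractive. For $c_0=1$ and $c_2=-2$, imaginary-time propagation gave stripe, superlattice and $(\mp1,0,\pm1)$-type multi-ring states, which were interpreted as solitons. The three numbers are the vorticities of the spin components. Similar states were later reported in a self-repulsive binary BEC \cite{binary}.

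The closest rigorous result is due to Inui \cite{inui}. For the pseudo spin-1/2 BEC with all interactions attractive, he proved that a circularly symmetric soliton exists for every angular momentum and every sufficiently small norm. The linear modes at the bottom of the SO band are Bessel waves, and the integral of their squared density diverges logarithmically, so any attraction binds them. Scalar equations with a ring of dispersion minima have been studied by related Fourier methods \cite{lw,mos}. In a symbiotic BEC the same logarithm multiplies the repulsion $c_0$ and works against binding. The existence of symbiotic ring solitons is therefore not settled by these results.

In this paper we settle it. Binding must come from the spin density, and we show that the spin density of a circularly symmetric state obeys a Gagliardo-Nirenberg inequality from which the divergent logarithm is absent. This gives a positive threshold $g_j$ for the net attraction $g=-(c_0+c_2)$ at each angular momentum $j$. We prove that $g_j$ always lies strictly below the collapse threshold $\bar g_j$, and that solitons exist between the two. We also find the sharp law $g_j\sim\pi/\ln j$, so that infinitely many symbiotic solitons exist at every $g>0$.

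These results extend the quasi-2D findings of Ref.~\cite{adh} to all angular momenta and all interaction strengths. They also correct those findings. Symbiotic $(\mp1,0,\pm1)$ solitons do exist, but not at $c_0=1$, $c_2=-2$, and the stripe and superlattice states are not ground states. The quasi-one-dimensional results of Ref.~\cite{adh} are not affected.

In Sec.~\ref{model} we present the mean-field model and define the thresholds. In Sec.~\ref{analytic} we derive the inequalities for the spin density. In Sec.~\ref{stat} we prove the results on existence and nonexistence, and in Sec.~\ref{dyn} we treat dynamical stability. Section~\ref{summary} gives a summary and lists what remains open.

\section{Theoretical Formulation}

\subsection{Mean-field equation}
\label{model}

The wave function $\psi=(\psi_{+1},\psi_0,\psi_{-1})^T$ of the untrapped quasi-2D BEC satisfies the dimensionless Gross-Pitaevskii (GP) equation \cite{adh,ku}
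\begin{align}
\ii\partial_t\psi&=\big[H_0+c_0n+c_2\,\mathbf F\cdot\boldsymbol\Sigma\big]\psi,\label{gp}\\
H_0&=-\tfrac12\nabla^2+\gamma(\eta p_y\Sigma_x-p_x\Sigma_y).
\end{align}
Here $\mathbf p=-\ii\nabla$, $n=|\psi|^2$ is the density, $\mathbf F=\psi^\dagger\boldsymbol\Sigma\psi$ is the spin density, and $\eta=+1$ ($-1$) for Rashba (Dresselhaus) coupling. The spin matrices are $\Sigma_z=\mathrm{diag}(1,0,-1)$ and
\begin{equation}
\Sigma_x=\frac1{\sqrt2}\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad
\Sigma_y=\frac{\ii}{\sqrt2}\begin{pmatrix}0&-1&0\\1&0&-1\\0&1&0\end{pmatrix}.
\end{equation}
Throughout we assume
\begin{equation}
c_0\ge0,\qquad g\equiv-(c_0+c_2)>0 .
\end{equation}

A spin rotation by $\pi$ about the $y$ axis exchanges the two types of SO coupling. The map $\psi(\mathbf r,t)\mapsto\gamma\psi(\gamma\mathbf r,\gamma^2t)$ preserves the norm and turns a solution with unit SO strength into one with strength $\gamma$ \cite{slm,inui}. In the infinite plane, therefore, $\gamma$ only sets the units, and no soliton can appear or lose stability as $\gamma>0$ is varied. We take $\eta=\gamma=1$. Energies for other $\gamma$ follow on multiplying by $\gamma^2$.

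An integral without a measure is over the plane. We use the functionals
\begin{equation}
N=\int n,\quad K=\int|\nabla\psi|^2,\quad T=\int\psi^\dagger(2H_0+1)\psi,\quad P=\int|\mathbf F|^2,\quad Q=\int|\Theta|^2,
\end{equation}
where $\Theta=\psi_0^2-2\psi_{+1}\psi_{-1}$. They are finite on the Sobolev space $H^1$, whose squared norm is $N+K$. Since $n^2=|\mathbf F|^2+|\Theta|^2$, the energy $E$ is given by
\begin{equation}
2E+N=T+c_0Q-gP. \label{energy}
\end{equation}
A stationary state $\psi e^{-\ii\mu t}$ with $\psi\in H^1$ satisfies
\begin{equation}
(2\mu+1)N=T+2c_0Q-2gP. \label{mu}
\end{equation}
Physical states have $N=1$.

At wave number $k$ the operator $2H_0+1$ has the eigenvalues $(k-1)^2$, $k^2+1$ and $(k+1)^2$. Thus $T>0$ for $\psi\ne0$, the continuous spectrum of $H_0$ starts at $-1/2$, and
\begin{equation}
K-2\sqrt{KN}+N\le T\le 2K+2N. \label{TK}
\end{equation}
In particular $T+N$ is equivalent to $K+N$. We call a normalized state \emph{bound} if $E<-1/2$. A \emph{soliton} is a normalized stationary state in $H^1$ with $\mu\le-1/2$. A stationary state in $H^1$ with $\mu>-1/2$ is called \emph{embedded}.

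A circularly symmetric state of total angular momentum $j$ has the form
\begin{equation}
\psi=e^{\ii(j-\Sigma_z)\theta}f(r),\qquad f=(f_{+1},f_0,f_{-1})^T, \label{sector}
\end{equation}
with vorticities $(j-1,j,j+1)$. Time reversal, $\psi_m\mapsto(-1)^m\psi_{-m}^*$, exchanges $j$ and $-j$, so we take $j\ge0$. Completing the squares in $H_0$ and using $\Sigma_x^2+\Sigma_y^2=2-\Sigma_z^2$, we find
\begin{align}
K&=\int\Big[|f'|^2+\frac{|(j-\Sigma_z)f|^2}{r^2}\Big],\label{Kj}\\
T&=\int\Big[|f'-\ii\Sigma_yf|^2+\Big|\Big(\frac{j-\Sigma_z}{r}+\Sigma_x\Big)f\Big|^2-|f_0|^2\Big].\label{Tj}
\end{align}

For $j\ge1$, let $X_j$ be the space of all states (\ref{sector}) in $H^1$. For $j=0$, let $X_0$ consist of those which also have $f_{-1}=-f_{+1}$. These are states of the $(-1,0,+1)$ type with $|\psi_{+1}|=|\psi_{-1}|$, as required in Ref.~\cite{adh}. Each $X_j$ is invariant under Eq.~(\ref{gp}), and a critical point of $E$ within $X_j$ at fixed norm is a stationary state of the full equation. For $j\geq1$ this follows from rotational symmetry, and for $j=0$ we check it in Sec.~\ref{zero}. Since $n$ is radial, $X_j$ is compactly embedded in $L^4$ \cite{strauss}.

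The binding and collapse thresholds are
\begin{equation}
g_j=\inf\frac{NT+c_0Q}{P},\qquad \bar g_j=\inf\frac{NK+c_0Q}{P}, \label{thresholds}
\end{equation}
where the infima are over $\psi\in X_j$ with $P>0$. They may depend on $c_0$.

For $j\ge2$ we have $2\sup n\le\int_0^\infty2|f||f'|\,dr\le K/[2\pi(j-1)]$, by Eq.~(\ref{Kj}). Hence
\begin{equation}
\int n^2\le\frac{NK}{4\pi(j-1)},\qquad \bar g_j\ge4\pi(j-1). \label{barrier}
\end{equation}
For every $j$, the Gagliardo-Nirenberg inequality gives $\int n^2\le NK/g_{\rm T}$ and $\bar g_j\ge g_{\rm T}$, where $g_{\rm T}\approx5.85$ is the Townes constant \cite{weinstein}.

\subsection{Analytic consideration}
\label{analytic}

Below, $C$ and the constants in $O(\cdot)$ are independent of $j$, $c_0$ and $\psi$.

\subsubsection{Single-particle states}

Hankel transforms of orders $j-1$, $j$ and $j+1$ of the three components of $f$ turn $2H_0+1$ into the matrix $k^2+2k\Sigma_x+1$. The lower band corresponds to the eigenvector $\zeta=\frac12(1,-\sqrt2,1)^T$ of $\Sigma_x$ with eigenvalue $-1$. A wave packet in this band is
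\begin{equation}
f(r)=\frac1{\sqrt{2\pi}}\int_0^\infty h(k)\sqrt k\,\mathbf B(kr)\,dk,\qquad
\mathbf B=\tfrac12\big(J_{j-1},-\sqrt2J_j,J_{j+1}\big)^T, \label{packet}
\end{equation}
and has $N=\int|h|^2dk$ and $T=\int(k-1)^2|h|^2dk$. The Cauchy-Schwarz inequality with weight $(k-1)^2+T/N$ gives Carlson's inequality
\begin{equation}
\Big(\int|h|\,dk\Big)^2\le2\pi\sqrt{NT}. \label{carlson}
\end{equation}
It is nearly saturated by the truncated Lorentzian
\begin{equation}
h_\delta(k)=\sqrt{\frac2\pi}\,\frac{\delta^{3/2}}{\delta^2+(k-1)^2}\quad\text{for }|k-1|\le\tfrac12, \label{lorentz}
\end{equation}
with $h_\delta=0$ elsewhere. We denote the corresponding state in $X_j$ by $w_\delta$. As $\delta\to0$,
\begin{equation}
1-C\delta^3\le N\le1,\quad T\le\delta^2,\quad \int h_\delta\,dk=\sqrt{2\pi\delta}\,[1+O(\delta)],\quad |w_\delta|^2\le C\delta. \label{wdelta}
\end{equation}

We need some bounds on Bessel functions that are uniform in the order. First, $|J_j(x)|\le Cj^{-1/3}$ for all $x\ge0$ \cite{landau}. Second, for $j>10$ and $x>j+j^{1/3}$,
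\begin{equation}
J_j(x)=\sqrt{\frac2\pi}\,\frac{\cos\phi}{s^{1/4}}+O\Big(\frac{j^2}{s^{7/4}}+\frac1x\Big), \label{debye}
\end{equation}
where $s=x^2-j^2$ and $\phi=\sqrt s-j\arccos(j/x)-\pi/4$; see Ref.~\cite{bc} or Lemma 2.5 of Ref.~\cite{guo}. Together with the usual asymptotics at fixed order, the recurrence relations and Bessel's equation, this shows that $J_j$, $J_j'$ and $J_j''$ are $O(x^{-1/2})$ for $x\ge2j$, $j\ge1$.

Third,
\begin{equation}
|J_j(x)|\le\frac{C}{j-x}\quad(0\le x<j),\qquad |J_{j\pm1}(x)-J_j(x)|\le Cj^{-1/2}\quad(x\ge0). \label{vdc}
\end{equation}
To see this, write $\pi J_j(x)=\mathrm{Re}\,I(0)$, where $I(t)=\int_t^\pi e^{\ii\omega(t')}dt'$ and $\omega(t)=jt-x\sin t$. The derivative $\omega'$ is increasing and at least $j-x$, so van der Corput's lemma \cite{stein} gives the first bound. If $x\le j/2$ or $t\ge\pi/2$, then $\omega'\ge j/2$ on $[t,\pi]$. Otherwise $\omega''\ge jt/\pi$ on $[t,\pi/2]$. In all cases the lemma gives $|I(t)|\le C(jt)^{-1/2}$. An integration by parts now yields $\pi|J_{j\pm1}-J_j|\le\int_0^\pi|I(t)|\,dt\le Cj^{-1/2}$.

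It follows that, uniformly in $x$,
\begin{equation}
\mathbf B=J_j\,\zeta+O(j^{-1/2}),\qquad \mathbf B'=O(j^{-1/2}). \label{Bapprox}
\end{equation}

Fourth-power integrals of Bessel functions are known to contain a logarithm of the order \cite{stempak}. We need its coefficient. Let $x_*=j+j^{1/3}$ and $s_*=x_*^2-j^2$. For $j>10$ and $s_*\le S\le35j^2$,
\begin{equation}
\int_0^{x_*}|\mathbf B|^4x\,dx\le C,\qquad
\int_{x_*}^{\sqrt{j^2+S}}|\mathbf B|^4x\,dx=\frac{3}{4\pi^2}\ln\frac{S}{j^{4/3}}+O(1). \label{B4}
\end{equation}
For the first integral, use Eq.~(\ref{Bapprox}), with $|J_j|\le C/(j-x)$ for $x<j-j^{1/3}$ and $|J_j|\le Cj^{-1/3}$ elsewhere. In the second, Eqs.~(\ref{debye}) and (\ref{Bapprox}) give
\[
|\mathbf B|^4x\,dx=\frac{2}{\pi^2}\Big[\cos^4\phi+O\big(j^2s^{-3/2}+j^{-1/2}s^{1/4}\big)\Big]\frac{ds}{s}.
\]
The error term integrates to $O(1)$. Moreover $ds/s=2(j^2+s)s^{-3/2}d\phi$, and the factor multiplying $d\phi$ is decreasing and bounded for $s\ge s_*$. The oscillating part of $\cos^4\phi$ therefore also contributes $O(1)$. Its mean value $3/8$ gives the logarithm.

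\subsubsection{Spin density for $j=0$}
\label{zero}

We show that every state (\ref{sector}) in $H^1$ with $j=0$, whether or not it lies in $X_0$, satisfies
\begin{equation}
P\le0.397\,NT. \label{GN0}
\end{equation}

Put $f_{\pm1}=(d\pm a)/\sqrt2$ and $f_0=b$, so that $X_0$ is the subspace $d=0$. Then $n=|a|^2+|b|^2+|d|^2$ and
\begin{equation}
|\mathbf F|^2=4(\mathrm{Im}\,a^*b)^2+4(\mathrm{Re}\,d^*a)^2+4(\mathrm{Re}\,d^*b)^2. \label{F0}
\end{equation}
Equation (\ref{Tj}) becomes $T=T_\perp+T_d$, with
\begin{equation}
T_\perp=\int\big[|b'+a|^2+|a'+a/r-b|^2\big],\qquad T_d=\int\big[|d'|^2+|d|^2/r^2+|d|^2\big]. \label{T0}
\end{equation}
The energy is even in $d$, which proves the assertions about $X_0$ made in Sec.~\ref{model}.

Consider first $d=0$ and $N=1$. Let $\rho=2\pi rn$, and let $\nu(r)=\int_0^r\rho\,dr'$ be the norm inside radius $r$. Combining the two helicity branches by letting $k$ take both signs, we can write
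\[
(a,b)=\frac1{\sqrt{4\pi}}\int_{-\infty}^\infty h(k)\sqrt{|k|}\,\big(J_1(kr),J_0(kr)\big)\,dk ,
\]
again with $N=\int|h|^2dk$ and $T=\int(k-1)^2|h|^2dk$. Minkowski's inequality and Eq.~(\ref{carlson}) give $\nu(r)\le\pi r\sqrt T\,\sup\Lambda$, where
\[
\Lambda(x)=\frac1x\int_0^x(J_0^2+J_1^2)\,t\,dt=x(J_0^2+J_1^2)-J_0J_1 .
\]
We have $\Lambda'=J_0J_1/x=-(J_0^2)'/(2x)$. So $\Lambda$ increases up to the first zero $x_0=2.4048\ldots$ of $J_0$, and for $x>x_0$,
\[
\Lambda(x)-\Lambda(x_0)=-\frac{J_0^2(x)}{2x}-\int_{x_0}^x\frac{J_0^2}{2t^2}\,dt\le0 .
\]
The tabulated value $J_1(x_0)=0.5191\ldots$ gives $\Lambda(x_0)<0.649$. Therefore
\begin{equation}
\nu(r)\le R\sqrt T\,r,\qquad R=2.04. \label{mass}
\end{equation}

Now introduce the radial spin flux $\Phi=4\pi r\,\mathrm{Im}\,a^*b$. It satisfies $|\Phi|\le\rho$ and $P=(2\pi)^{-1}\int_0^\infty\Phi^2dr/r$. The key fact is that its derivative can be written in terms of the two expressions in $T_\perp$:
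\begin{equation}
\Phi'=4\pi r\,\mathrm{Im}\big[(a'+a/r-b)^*b+a^*(b'+a)\big].
\end{equation}
Hence, for any bounded weight $W(r)$,
\begin{equation}
\int_0^\infty|W\Phi'|\,dr\le2\sqrt T\Big(\int_0^\infty W^2\rho\,dr\Big)^{1/2}. \label{weight}
\end{equation}
In particular $\Phi$ has limits at $0$ and $\infty$. Both vanish, because $\Phi/r$ and $\Phi$ are integrable.

We apply Eq.~(\ref{weight}) to the two identities
\[
\Phi(r)=[1-\nu(r)]\int_0^r\Phi'\,dr'-\nu(r)\int_r^\infty\Phi'\,dr',\qquad
\int_0^\infty|\Phi|\rho\,dr=-\int_0^\infty(\nu-\tfrac12)|\Phi|'\,dr .
\]
Using $\rho\,dr=d\nu$, we obtain
\begin{equation}
\Phi^2\le4T\nu(1-\nu),\qquad \int_0^\infty\Phi^2dr\le\int_0^\infty|\Phi|\rho\,dr\le\sqrt{T/3}.
\end{equation}

Regard $q=\Phi^2/T$ as a function of $x=R\sqrt T\,r$. By these bounds and Eq.~(\ref{mass}), $q\le4x(1-x)$ for $x\le1/2$, $q\le1$ everywhere, and $\int q\,dx\le R/\sqrt3$. With $x_1=1/6+R/\sqrt3$,
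\begin{align*}
\int_0^\infty q\,\frac{dx}{x}&\le\frac1{x_1}\int_0^\infty q\,dx+\int_0^{x_1}q\Big(\frac1x-\frac1{x_1}\Big)dx\\
&\le\frac{R}{\sqrt3\,x_1}+\frac12+\ln(2x_1)+\frac1{6x_1}=\frac32+\ln(2x_1)<2.49 .
\end{align*}
Since $2.49/2\pi<0.397$, this proves Eq.~(\ref{GN0}) for $d=0$, and by homogeneity for any norm.

For $d\ne0$, we have $2\sup|d|^2\le\int_0^\infty2|d||d'|\,dr\le T_d/2\pi$. The last two terms of Eq.~(\ref{F0}) then add at most $NT_d/\pi$ to $P$. As $1/\pi<0.397$, Eq.~(\ref{GN0}) holds in general.

\subsubsection{Spin density for $j\ge1$}

We next show that every $\psi\in X_j$ with $j\ge1$ satisfies
\begin{equation}
P\le\Big(\frac{\ln j}{\pi}+C\Big)NT. \label{GNj}
\end{equation}

Split $\psi=u+v$, where $u$ is the part in the lower band with $|k-1|\le1/2$. It has the form (\ref{packet}), and its amplitude $h$ obeys Eq.~(\ref{carlson}) with the $N$ and $T$ of $\psi$. On the rest of the spectrum, $2H_0+1\ge(1+k^2)/13$. Hence $N[v]+K[v]\le13T$ and $N[v]\le4\sqrt{NT}$. Also $|u|^2\le Cj^{-2/3}\sqrt{NT}$. With Eq.~(\ref{barrier}), or the Gagliardo-Nirenberg inequality if $j=1$, we get
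\[
\int|u|^2|v|^2+\int|v|^4\le Cj^{-2/3}NT .
\]
Since $|\mathbf F[\psi]-\mathbf F[u]|\le2|u||v|+|v|^2$, it follows that $\sqrt{P[\psi]}\le\sqrt{P[u]}+Cj^{-1/3}\sqrt{NT}$. It is therefore enough to bound $P[u]$ by the right-hand side of Eq.~(\ref{GNj}).

For $r<4j$ we use $|\mathbf F|\le n$. The $L^4$ norm of $\sqrt k\,\mathbf B(kr)$ on this disk equals that of $\mathbf B$ on a disk of radius $4jk\le6j$. Minkowski's inequality and Eqs.~(\ref{carlson}) and (\ref{B4}) give
\begin{equation}
\int_{r<4j}|u|^4\le2\pi NT\int_0^{6j}|\mathbf B|^4x\,dx\le\Big(\frac{\ln j}{\pi}+C\Big)NT. \label{inner}
\end{equation}
The values $j\le10$ only affect $C$.

For $r>4j$ we have $kr\ge2j$, so $|u|^2\le C\sqrt{NT}/r$. With $L=\sqrt{N/T}$, the region $r>\max(4j,L)$ contributes at most $C\sqrt{NT}\,N/L=CNT$ to $\int|u|^4$.

In the remaining region $4j<r<L$ the spin density is much smaller than the density. By the recurrence relations,
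\[
\mathbf B=\mathbf B_\perp+\frac{jJ_j}{2x}(1,0,1)^T,\qquad \mathbf B_\perp=\tfrac12\big(J_j',-\sqrt2J_j,-J_j'\big)^T .
\]
A real spinor with $f_{-1}=-f_{+1}$ carries no spin. Thus $\mathbf B_\perp(kr)^T\boldsymbol\Sigma\,\mathbf B_\perp(k'r)$ vanishes at $k=k'$. It is $O(1/r)$, and its derivative in $k'$ is $O(1)$. Using $\min(1,y)\le y^{1/4}$, we conclude that
\[
\big|\mathbf B(kr)^T\boldsymbol\Sigma\,\mathbf B(k'r)\big|\le C\Big[\frac j{r^2}+\frac{(|k-k'|r)^{1/4}}{r}\Big].
\]
The Cauchy-Schwarz inequality with weight $(k-1)^2+L^{-2}$ gives
\[
\int|h|\,dk\le C\sqrt T\,L^{1/2},\qquad \int|h||k-1|^{1/4}dk\le C\sqrt T\,L^{1/4}.
\]
Integrating the previous bound against $|h(k)h(k')|$, we find
\begin{equation}
|\mathbf F[u]|\le C\sqrt{NT}\Big[\frac j{r^2}+\frac{(r/L)^{1/4}}{r}\Big].
\end{equation}
The integral of the square of this over $4j<r<L$ is at most $CNT$. Together with Eq.~(\ref{inner}), this proves Eq.~(\ref{GNj}).

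\section{Result and Discussion}

\subsection{Stationary soliton}
\label{stat}

\subsubsection{Existence window}

\noindent\textbf{Result 1.} \emph{For every $c_0\ge0$ and $j\ge0$ we have $0<g_j<\bar g_j<\infty$. Let $E_j$ be the infimum of $E$ over normalized states in $X_j$.}

\emph{(a) If $g<g_j$, then $E_j=-1/2$ and it is not attained. If $g<g_j/2$, then $X_j$ contains no soliton at all.}

\emph{(b) If $g_j<g<\bar g_j$, then $E_j$ is attained, and every minimizer is a soliton with $\mu<E_j<-1/2$. Every minimizing sequence has a subsequence that converges in $H^1$.}

\emph{(c) If $g>\bar g_j$, then $E_j=-\infty$.}

\medskip
Positivity of $g_j$ follows from Eqs.~(\ref{GN0}) and (\ref{GNj}). We prove (a)--(c) and then show that the window is not empty.

For $g<g_j$, Eqs.~(\ref{energy}) and (\ref{thresholds}) give $E>-1/2$ for every normalized state. By Eq.~(\ref{wdelta}), the normalized packets $w_\delta$ have $E\to-1/2$. For a soliton, Eq.~(\ref{mu}) gives
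\begin{equation}
2gP\ge T+2c_0Q\ge g_jP. \label{half}
\end{equation}
Since $T>0$, this forces $P>0$ and $g\ge g_j/2$, which proves (a).

For (c), take a normalized state with $K+c_0Q<gP$ and compress it by $\psi\mapsto\epsilon^{-1}\psi(\mathbf r/\epsilon)$. Then $K$, $P$ and $Q$ scale as $\epsilon^{-2}$, while the SO energy scales as $\epsilon^{-1}$, so $E\to-\infty$.

For (b), $g>g_j$ implies $e\equiv2E_j+1<0$. By Eqs.~(\ref{TK}) and (\ref{thresholds}),
\[
2E+1\ge(1-g/\bar g_j)(K+c_0Q)-2\sqrt K .
\]
So $e$ is finite and every minimizing sequence is bounded in $H^1$. A subsequence converges to some $\psi$ weakly in $H^1$ and strongly in $L^4$. The limit has $N\le1$ and $T+c_0Q-gP\le e<0$. In particular $\psi\ne0$ and $c_0Q-gP<0$. If $N<1$, the normalized state $\psi/\sqrt N$ would have
\[
2E+1=\frac TN+\frac{c_0Q-gP}{N^2}<\frac eN<e,
\]
which is impossible. Hence $N=1$ and $\psi$ is a minimizer. Both $N$ and $T$ converge along the subsequence, so the convergence is strong in $H^1$. Equation (\ref{mu}) gives $2\mu+1=2e-T<e$.

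It remains to prove $g_j<\bar g_j$. The infimum $\bar g_j$ is attained. Indeed, its quotient is invariant under multiplication by a constant and under compression, so we may take a minimizing sequence with $N=K=1$. Along it $P$ stays away from zero. In a weak limit $P$ and $Q$ converge and $NK$ does not increase, so the limit is an optimizer.

Let $U(r)$ be the radial part of a normalized optimizer. Then so is $U_\epsilon=\epsilon^{-1}U(r/\epsilon)$. Consider the state in $X_j$ with radial part
\begin{equation}
f=e^{\ii r\Sigma_y}U_\epsilon .
\end{equation}
A local spin rotation does not change $N$, $P$ or $Q$. Inserting $f$ into Eq.~(\ref{Tj}) gives
\begin{equation}
T[f]=K[U_\epsilon]+\int U^\dagger V(\epsilon r)\,U, \label{gauge}
\end{equation}
where
\[
V(r)=\frac{(j-\alpha\Sigma_z-\beta\Sigma_x)^2-(j-\Sigma_z)^2}{r^2}+(\Sigma_z\cos r+\Sigma_x\sin r)^2-1,
\]
with $\alpha=\cos r+r\sin r$ and $\beta=\sin r-r\cos r$. Since $\alpha=1+r^2/2+O(r^4)$ and $\beta=O(r^3)$, the matrix $V$ is bounded for each $j$, and
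\[
V(0)=2\Sigma_z^2-j\Sigma_z-1 .
\]
It suffices to choose $U$ and $\epsilon$ so that the integral in Eq.~(\ref{gauge}) is negative.

Let $j\ge1$. Replacing $U$ by $(|U|,0,0)^T$ does not increase $K$ or decrease $P$, and it makes $Q=0$. So we may take $U$ of this form. For $j\ge2$ the integral then tends to $1-j<0$ as $\epsilon\to0$.

For $j=1$, the function $|U|$ is a Townes profile, which decays exponentially \cite{weinstein}, and $\bar g_1=g_{\rm T}$. The relevant matrix element is
\[
V_{+1,+1}=\frac{(1-\alpha)^2+\beta^2/2}{r^2}-\frac{\sin^2r}{2}=-\frac{r^2}{4}+O(r^4).
\]
By dominated convergence, the integral is $-\frac14\epsilon^2\int r^2|U|^2+o(\epsilon^2)$, which is negative for small $\epsilon$.

Let $j=0$. Put $s_1=\max(|a|,|b|)$ and $s_2=\min(|a|,|b|)$, and replace $(a,b)$ by $(\ii s_2,s_1)$. This preserves $n$, does not increase $K$ and does not decrease $P$. Since $Q=\int n^2-P$, the new state is again an optimizer.

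We claim that $s_1\not\equiv s_2$. Otherwise, consider $(s_1,s_2)=\sqrt n\,(\cos\chi,\sin\chi)$ with constant $\chi$ slightly below $\pi/4$. The quantities $P=\sin^2(2\chi)\int n^2$ and $Q$ change only at second order, while the term $\int s_2^2/r^2$ in $K$ decreases at first order. This contradicts optimality. The integral in Eq.~(\ref{gauge}) therefore tends to $\int(s_2^2-s_1^2)<0$, and Result 1 is proved.

\subsubsection{Multi-ring, stripe and superlattice states}

\noindent\textbf{Result 2.} \emph{Let $c_0\ge0$.}

\emph{(a) The binding threshold of the $(-1,0,+1)$-type soliton satisfies $5/2<g_0\le6\pi$.}

\emph{(b) For $g\le5/4$, Eq.~(\ref{gp}) has no normalized stationary state in $H^1$ of the form (\ref{sector}) with $j=0$, whatever the value of $\mu$.}

\emph{(c) For any $g$, a normalized state with $\mathbf F\equiv0$, with or without circular symmetry, has $E>-1/2$. It is neither a soliton nor a local minimum of $E$ at fixed norm.}

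\medskip
The lower bound in (a) is Eq.~(\ref{GN0}). For the upper bound take $d=0$ and
\[
(a,b)=re^{-r^2/2+\ii r}(1,\ii)/\sqrt2 .
\]
This state has $N=\pi$, $T=3\pi/2$, $P=\pi/4$ and $Q=0$, so its quotient is $6\pi$.

For (b), suppose first that $\mu\le-1/2$. Equations (\ref{mu}) and (\ref{GN0}) give $T\le2gP\le0.794\,gT$, which requires $g>5/4$.

Embedded states with $j=0$ do not exist for any $g$. Multiplying the stationary equation by $\psi^\dagger$, and by $\mathbf r\cdot\nabla\psi^\dagger$ with a cutoff that is sent to infinity, gives the virial identity $K=-2\mu N$. So we need only consider $-1/2<\mu<0$. By Eqs.~(\ref{F0}) and (\ref{T0}),
\begin{align*}
-\tfrac12\big(a''+a'/r-a/r^2\big)+b'-\mu a&=\mathcal R_a,\\
-\tfrac12\big(b''+b'/r\big)-a'-a/r-\mu b&=\mathcal R_b,
\end{align*}
where $|\mathcal R_a|+|\mathcal R_b|$ is bounded by a constant times $n(|a|+|b|)$.

The homogeneous system has four independent solutions, $(J_1(kr),J_0(kr))$ and $(Y_1(kr),Y_0(kr))$ with $k=1\pm\sqrt{1+2\mu}$. These two values of $k$ are positive and distinct. Write the system in first-order form for the vector $\mathbf y=(\sqrt ra,\sqrt rb,(\sqrt ra)',(\sqrt rb)')$. Its fundamental matrix $\mathcal U(r)$ is bounded on $[r_0,\infty)$ for any $r_0>0$. The coefficient matrix is traceless, so $\det\mathcal U$ is constant and $\mathcal U^{-1}$ is bounded as well.

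The vector $\mathbf z=\mathcal U^{-1}\mathbf y$ thus satisfies $|\mathbf z'|\le\mathrm{const}\times n|\mathbf z|$. Since $\int_{r_0}^\infty n\,dr<\infty$, Gronwall's inequality bounds $|\mathbf z(r)|$ below by a positive multiple of $|\mathbf z(r_0)|$ for all $r\ge r_0$. But $\mathbf y$ is square integrable on $[r_0,\infty)$, so $\mathbf z(r_0)=0$. Hence $a=b=0$. A state with only the $d$ component has no SO energy and no spin density, so $\mu N=K/2+c_0\int n^2>0$. This contradicts $\mu<0$ and proves (b).

For (c), $P=0$ in Eqs.~(\ref{energy}) and (\ref{mu}) gives $E>-1/2$ and, if the state is stationary, $\mu>-1/2$. No embedded state is a local minimum. To see this, let $\varphi$ be the normalized part of $w_\delta$ orthogonal to $\psi$. Along $\psi\cos t+\varphi\sin t$, the coefficient of $t^2$ in $E$ is $\int\varphi^\dagger(H_0-\mu)\varphi$ plus terms bounded by a constant times $\int n|\varphi|^2$. By Eq.~(\ref{wdelta}), $w_\delta$ tends weakly to zero, and this coefficient tends to $-(\mu+1/2)<0$ as $\delta\to0$. Result 2 is proved.

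We now compare with Ref.~\cite{adh}, where $c_0=1$ and $g=1$. By (b), the circularly symmetric $(\mp1,0,\pm1)$ states found there are not localized solutions in the infinite plane, for any $\gamma$. By (a) and Result 1, true solitons of this type appear at stronger attraction.

The stripe and superlattice patterns of Ref.~\cite{adh} satisfy $\psi_0=\psi_0^*$ and $\psi_{-1}=-\psi_{+1}^*$, up to a global phase, and keep this property when multiplied by a real envelope. Such states are invariant under time reversal and have $\mathbf F\equiv0$. Exact imaginary-time propagation preserves the symmetry, so these states feel only the repulsion $c_0$, and (c) applies. They are not local minima even among time-reversal-invariant states, because $w_\delta$ with $j=0$ has this symmetry. Result 3 below shows that bound states do exist at $g=1$, so they are not ground states either.

The energies in Ref.~\cite{adh} agree with this picture. The reported values of $2E+\gamma^2$ lie between $0.002$ and $0.016$, and none is negative. The group velocity in the lower band is $k-\gamma$, so a wave packet with such an energy spreads slowly. This suggests, although it does not prove, that the computed states are broad packets held by the finite numerical domain.

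\subsubsection{Solitons of large angular momentum}

\noindent\textbf{Result 3.} \emph{For all sufficiently large $j$,
\begin{equation}
\ln j-18\ln\ln j-C(1+c_0)\le\frac{\pi}{g_j}\le\ln j+C. \label{law}
\end{equation}
Consequently, for every $c_0\ge0$ and $g>0$, there is a bound soliton in $X_j$ for all sufficiently large $j$. At fixed $c_0$, the least angular momentum $j_{\min}$ of a circularly symmetric bound state satisfies
\begin{equation}
\ln j_{\min}=\frac\pi g+O\Big(\ln\frac1g\Big),\qquad g\to0. \label{jmin}
\end{equation}}

The upper bound in Eq.~(\ref{law}) is Eq.~(\ref{GNj}). For the lower bound, put $\ell=\ln j$ and use the trial state $w_\delta$ with $\delta=\ell/j$. It has $NT\le\delta^2$.

We first bound the repulsion. By Eqs.~(\ref{packet}) and (\ref{Bapprox}), the radial part of $w_\delta$ is $f=-\sqrt2f_0\,\zeta+\Delta$, with $|\Delta|^2\le C\delta/j$. Clearly also $|\Delta|\le C|f|$. The quadratic form $\Theta$ vanishes on $\zeta$, so $|\Theta|\le C|f||\Delta|$ and
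\begin{equation}
Q\le C\delta/j=C\delta^2/\ell. \label{Qtrial}
\end{equation}

Next we bound the attraction from below. For $r\le2j$ and $|k-1|\le1/2$, Eq.~(\ref{Bapprox}) gives
\[
|\sqrt k\,\mathbf B(kr)-\mathbf B(r)|\le Cj^{1/2}|k-1| .
\]
Since $\int h_\delta|k-1|\,dk\le C\delta^{3/2}\ell$, it follows that
\[
f(r)=\sqrt\delta\,\big[\mathbf B(r)+O(\ell^2j^{-1/2})\big],\qquad r\le2j .
\]
Consider the annulus $s_*<r^2-j^2<j^2\ell^{-12}$. Its area is at most $\pi j^2\ell^{-12}$, so the error term in the bracket has $L^4$ norm $O(1/\ell)$ there. By Eq.~(\ref{B4}), the integral of $|\mathbf B|^4$ over the annulus is $(\ell-18\ln\ell)/\pi+O(1)$. The triangle inequality in $L^4$ and Eq.~(\ref{Qtrial}) then give
\begin{equation}
P=\int n^2-Q\ge\frac{\delta^2}{\pi}\big(\ell-18\ln\ell-C\big).
\end{equation}
Inserting these estimates into Eq.~(\ref{thresholds}), we obtain
\[
\frac\pi{g_j}\ge\frac{\ell-18\ln\ell-C}{1+Cc_0/\ell},
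\]
which implies the lower bound in Eq.~(\ref{law}).

Thus $g_j\to0$, while $\bar g_j\to\infty$ by Eq.~(\ref{barrier}). Any given $g>0$ lies in the window of Result 1(b) for all large $j$. Equation (\ref{jmin}) follows from Eqs.~(\ref{GN0}), (\ref{GNj}) and (\ref{law}), and Result 3 is proved.

The mechanism can be read off from the proof. Far from the center, a ring state at the bottom of the band is a standing wave made of incoming and outgoing waves of opposite spin. It is unmagnetized and feels only the repulsion. Near the turning radius $r\approx j$, both waves travel almost tangentially and their spins are parallel. There the condensate is fully magnetized and feels the net attraction $g$. The logarithm in Eq.~(\ref{law}) comes from the enhanced density just outside this radius.

In particular, the parameters $c_0=1$, $c_2=-2$ of Ref.~\cite{adh} do support symbiotic ring solitons, but with nonzero angular momentum. For $j\ge1$ we have not imposed $|\psi_{+1}|=|\psi_{-1}|$. These solitons are symbiotic in the sense that the density interaction is repulsive and the binding is due entirely to the spin interaction.

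\subsection{Dynamical stability}
\label{dyn}

Let $g_j<g<\bar g_j$, and let $\mathcal M_j$ be the set of minimizers in Result 1(b). This set is stable in the following sense. For every $\epsilon>0$ there is an $\epsilon'>0$ such that a solution of Eq.~(\ref{gp}) with initial state in $X_j\cap H^2$, within $H^1$ distance $\epsilon'$ of $\mathcal M_j$, exists for all time and stays within distance $\epsilon$ of $\mathcal M_j$.

The argument is that of Cazenave and Lions \cite{cl}. The operator $H_0$ is self-adjoint on $H^2$, and $H^2$ is an algebra. So there is a unique local solution, which conserves $N$ and $E$ and stays in $X_j$.

Suppose that a sequence of initial states approaches $\mathcal M_j$, but that each solution reaches distance $\epsilon$ from $\mathcal M_j$ at some time. By the conservation laws, the states at those times form a minimizing sequence after normalization. By Result 1(b), a subsequence converges to an element of $\mathcal M_j$, which is a contradiction. Solutions that start near $\mathcal M_j$ are therefore bounded in $H^1$. For a cubic nonlinearity in two dimensions, this bound prevents blow-up of the $H^2$ norm in finite time \cite{bg}, so the solutions are global.

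\section{Summary}
\label{summary}

We studied circularly symmetric solitons of a self-repulsive ferromagnetic spin-1 BEC with Rashba or Dresselhaus SO coupling in the plane. For each angular momentum, a lowest-energy soliton exists in a nonempty window of the net attraction, which does not depend on the SO strength. The lower edge of the window is positive, because a radial standing wave is unmagnetized at large distances. It decreases as $\pi/\ln j$, while the upper edge grows at least linearly in $j$. Symbiotic solitons therefore exist at every net attraction. Those of the $(\mp1,0,\pm1)$ type are bound only for $g>5/2$ and are absent for $g\le5/4$. Stripe and superlattice states without spin density are never bound.

Several questions remain open. We have not decided the endpoints $g=g_j$ and $g=\bar g_j$, or whether solitons with $E>-1/2$ occur for $g_j/2\le g<g_j$. Embedded states are excluded only for $j=0$; in the other cases we have shown only that they cannot be local minima of the energy. The constants in Eq.~(\ref{law}) are not explicit, so we do not give the value of $j_{\min}$ at $g=1$. Finally, our stability result covers only perturbations within $X_j$, and the solitons may be unstable against perturbations that break this symmetry.

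\end{document}
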